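\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{MMex}{The Mayr-Meyer Examples}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Regularity of Singular Scrolls]{The Castelnuovo-Mumford Regularity of singular scrolls}
\author{Claude}
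\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 14N05; Secondary 14J26, 14Q20}

\keywords{Castelnuovo-Mumford regularity, Eisenbud-Goto conjecture,
scrolls, ruled surfaces}


\begin{abstract} We show that the Eisenbud-Goto bound fails for
varieties swept out by a one-parameter family of linear spaces,
already for a rational ruled surface of degree $12$ in $\nP^4$. We
then find the order of growth that replaces it: the largest
regularity of such a variety of degree at most $d$ is
$2^{2^{\Theta(d)}}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\nP^N$ be a nondegenerate variety of dimension $n$,
codimension $e$ and degree $d\geq 2$ over an algebraically closed
field $k$ of any characteristic. Varieties are reduced and
irreducible. The {\em Castelnuovo-Mumford regularity} $\reg X$ is the
least integer $r$ with $H^i(\nP^N,\sI_X(r-i))=0$ for every $i>0$. If
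$\maxdeg X$ denotes the largest degree of a minimal generator of the
homogeneous ideal $I_X$, then $\maxdeg X\leq\reg X$. Eisenbud and Goto
\cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\reg X\leq d-e+1.
\end{equation}

This inequality holds for curves, however singular, by
Gruson, Lazarsfeld and Peskine \cite{GLP}, and for smooth complex
surfaces by Lazarsfeld \cite{La}. McCullough and Peeva \cite{MP}
disproved it in general, with examples whose regularity is at least
exponential in a power of $d$. Counterexamples in every dimension
$n\geq3$ and codimension $e\geq 2$ were found by Choe \cite{Choe}, and
surface counterexamples by Han and Kwak \cite{HK}. Some function of $d$
does bound the regularity \cite{CCMPV}, but the known explicit bound
is of Ackermann type; see \cite{CH} for a recent account. The problem
is now to decide for which classes of varieties (\ref{eq:EG}), or a
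bound of comparable size, survives.

One of the oldest classes is that of {\em scrolls}, the varieties
swept out by a family of linear spaces parametrized by a curve. The
precise definition is given in section 2. A smooth scroll over a curve
of genus $g$ satisfies
$$\reg X\leq d-e+1+g(e-1)$$
by a theorem of Niu and Park \cite{NP}, which follows work of Bertin
\cite{Be1}. In particular (\ref{eq:EG}) is true for smooth rational
scrolls.

There are reasons to expect that smoothness is unnecessary here.
Scrolls of dimension one are arbitrary curves, to which \cite{GLP}
applies. If the family of linear spaces is finite rather than
one-dimensional, then Derksen and Sidman \cite{DS} bound the regularity
of the union by the number of members, no matter how they intersect.
Singular varieties with an extremal secant line, which are closely
tied to rational scrolls, are treated in \cite{Be2}. To our knowledge,
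neither a proof nor a counterexample has appeared for singular
scrolls in general. We settle this case in the negative, in the first
possible dimension and codimension (a special case of Theorem
\ref{thm:surface}).

\begin{theorem}\label{intro:surface} For every $d\geq 12$ there is a
nondegenerate rational scroll $X\subset\nP^4$ of dimension $2$ and
degree $d$ whose ideal has a minimal generator of degree $2d-12$. Since
$2d-12>d-1$, it violates (\ref{eq:EG}).
\end{theorem}

We know of no counterexample to (\ref{eq:EG}), of any kind, of degree
less than $12$. The same construction works over every base curve and
in every codimension $e\geq 2$.

Our main theorem measures the failure. Let $\rho(n,d)$ be the largest
regularity of a scroll of dimension at most $n$ and degree at most $d$,
over a curve of any genus.

\begin{theorem}\label{intro:main} There are absolute constants $c>0$
and $\nu_0$ such that, whenever $\nu=\min\{n,d\}\geq\nu_0$,
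$$d^{\,2^{c\nu}}\leq\rho(n,d)\leq d^{\,2^{\nu+1}}.$$
The lower bound holds even for $\maxdeg X$, with $X$ the image of a
smooth rational normal scroll under a finite birational linear
projection. In particular, the largest regularity of a scroll of degree
at most $d$ is $2^{2^{\Theta(d)}}$.
\end{theorem}

Every variety of dimension $n$ and degree $d$ has regularity at most
$d^{2^{n+1}}$. So for $n\leq d$, and up to the value of $c$,
projections of varieties of minimal degree are as complicated as any
variety can be.

Both constructions join two families of linear spaces that lie in
complementary subspaces and are parametrized by the same curve. The
ideal of the join is bigraded, and its first nonzero piece with respect
to the second grading can be computed exactly. The use of a second
grading to turn syzygies into generators of a prime ideal comes from
the Rees and Rees-like algebras of \cite{MP} and \cite{CCMPV}, and so
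does the use of the examples of Mayr and Meyer \cite{MM} as input. In
\cite{MP}, however, the degree of the resulting variety is a product
with one factor for each input polynomial. The new point is that
interpolation on the base curve makes the degree additive.

To state this, define the {\em size} of a list of nonzero polynomials
to be the sum of $1+\deg\tau$ over all terms $\tau$ of all members of
the list. We say that its syzygies are {\em generated in degree
$\delta$} if the syzygy module is generated by vectors whose entries
have degree at most $\delta$.

\begin{theorem}\label{intro:encode} Let $f_1,\ldots,f_p\in
k[x_1,\ldots,x_m]$, $m\geq1$, be a list of size $L$ in which every
variable occurs. There is a scroll $X$ of dimension $m+1$ and degree
less than $5L$ such that the syzygies of $f_1,\ldots,f_p$ are generated
in degree $\maxdeg X-2$. Moreover $X$ is a finite birational linear
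projection of a smooth rational normal scroll.
\end{theorem}

Section 2 contains the definitions and the upper bound, which combines
an argument of Mumford with the observation that a scroll of dimension
greater than its degree is a cone. In section 3 we construct the ruled
surfaces. In section 4 we prove Theorem \ref{intro:encode} and deduce
Theorem \ref{intro:main}.

Our examples say nothing about (\ref{eq:EG}) for smooth varieties or
for toric varieties. We also do not find the exact growth in small
dimension. For ruled surfaces we reach the order $d^{3/2}$, which
raises the following question.

\begin{question} Is the regularity of a two-dimensional scroll of
degree $d$ bounded by a constant times $d^{3/2}$? Does (\ref{eq:EG})
hold for all scrolls of degree at most $11$?
\end{question}

\section{An Upper Bound for Scrolls}

In this section we fix notation, record two facts that both
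constructions use, and prove the upper bound in Theorem
\ref{intro:main}.

Let $C$ be a smooth irreducible projective curve, $E$ a vector bundle
of rank $n$ on $C$, and $V\subset H^0(C,E)$ a subspace generating $E$.
Write $\nP(E)=\Proj\Sym E$, and let $X$ be the image of the morphism
$\nP(E)\rightarrow\nP(V)$. It is a nondegenerate variety. Its affine
cone is the union of the subspaces $E_p^*\subset V^*$ for $p\in C$, and
its ideal is
$$I_X=\ker\Big(\Sym V\longrightarrow\bigoplus_{i\geq0}H^0(C,\Sym^iE)\Big).$$
We call $X$ a {\em scroll over $C$} if $\nP(E)\rightarrow X$ is
birational. In that case $\dim X=n$ and $\deg X=\deg E$. The scroll is
{\em rational} if $C=\nP^1$. If in addition $E$ is ample, then
$H^0(\nP^1,E)$ embeds $\nP(E)$ as a smooth rational normal scroll, and
$X$ is a finite birational linear projection of it.

Suppose that $E=E_1\oplus E_2$ and $V=V_1\oplus V_2$ with $V_i\subset
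H^0(C,E_i)$. Then $I_X$ is bihomogeneous. We put $T=\Sym V_1$ and write
$$I_{(t)}=I_X\cap (T\otimes\Sym^tV_2),$$
which is a graded $T$-module.

\begin{lemma}\label{lem:basic} Keep the above notation.
\begin{enumerate}
\item[(1)] If the subfield of $k(\nP(E))$ generated by the quotients of
elements of $V$ contains $k(C)$, then $X$ is a scroll over $C$.
\item[(2)] In the split case, if $I_{(t-1)}=0$, then every homogeneous
minimal generator of the $T$-module $I_{(t)}$ is a minimal generator of
$I_X$.
\end{enumerate}
\end{lemma}

\begin{proof} The subfield in (1) is $k(X)$. Since $V$ spans the
generic fiber of $E$, the same quotients generate $k(\nP(E))$ over
$k(C)$. Hence $k(X)=k(\nP(E))$. For (2), the part of $V\cdot I_X$ of
degree $t$ in $V_2$ is $V_1I_{(t)}+V_2I_{(t-1)}=V_1I_{(t)}$.
\end{proof}

The next lemma accounts for the minimum in Theorem \ref{intro:main}.

\begin{lemma}\label{lem:cone} A scroll $X$ of dimension $n$ and degree
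$d$ is a cone, possibly with empty vertex, over a variety of degree $d$
and dimension at most $\min\{n,d\}$.
\end{lemma}

\begin{proof} Define a vector bundle $Q$ by the exact sequence
$$0\rightarrow E^*\rightarrow V^*\otimes\sO_C\rightarrow Q\rightarrow0.$$
It is globally generated of degree $d$. A choice of $\rank Q$ sections
that are independent at one point gives a trivial subsheaf of $Q$ of
colength $d$. Therefore $h^0(Q)\leq\rank Q+d$, and the subspace
$U=H^0(E^*)$ of $V^*$ satisfies
$$\dim U\geq\dim V-\rank Q-d=n-d.$$
Every fiber $E_p^*$ contains $U$, so the affine cone over $X$ is stable
under translation by $U$. Thus $X$ is a cone over a variety of
dimension $n-\dim U$, which has the same degree.
\end{proof}

Bounds of the following shape are known; see Hoa \cite{Hoa}. We include
a short proof by the method of Mumford \cite[Lecture 14]{Mu}.

\begin{proposition}\label{prop:upper} Let $X\subset\nP^N$ be a reduced
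subscheme of pure dimension $n$ and degree $d\geq2$. Then $\reg X\leq
d^{2^{n+1}}$.
\end{proposition}

\begin{proof} Put
$$\lambda(X)=\sum_{i\geq0}h^1(\sI_X(i)),\qquad \mu(X)=\max\{\reg X,\lambda(X)\}.$$
We show by induction on $n$ that $2\mu(X)\leq d^{2^{n+1}}$.

If $n=0$, the Hilbert function of $X$ increases strictly until it
reaches $d$. Hence $\reg X\leq d$ and $\lambda(X)\leq d(d-1)/2$, so that
$2\mu(X)\leq d^2$.

Let $n\geq1$ and let $H$ be a general hyperplane. Then $Y=X\cap H$ is
reduced of pure dimension $n-1$ and degree $d$, and we have exact
sequences
$$0\rightarrow\sI_X(i-1)\rightarrow\sI_X(i)\rightarrow\sI_{Y/H}(i)\rightarrow0.$$
As $X$ is reduced and has no isolated points, $H^0(\sO_X(-1))=0$, and so
$H^1(\sI_X(-1))=0$. The sequences then give
\begin{equation}\label{eq:h1}
h^1(\sI_X(i))\leq\lambda(Y)\quad\mbox{for all } i\geq0.
\end{equation}
Let $r=\reg Y$. Together with Serre vanishing, they also give
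$H^q(\sI_X(i))=0$ for $q\geq2$ and $i\geq r-q$.

For $i\geq r$ the map $H^1(\sI_X(i-1))\rightarrow H^1(\sI_X(i))$ is
surjective. Suppose that it is also injective. Then
$H^0(\sI_X(i))\rightarrow H^0(\sI_{Y/H}(i))$ is surjective. Since
$\sI_{Y/H}$ is $i$-regular, the same holds in all higher degrees. All
later maps on $H^1$ are then injective, and $H^1(\sI_X(i-1))=0$ by Serre
vanishing. So from $i=r-1$ on, the numbers $h^1(\sI_X(i))$ decrease
strictly until they reach zero. With (\ref{eq:h1}) we obtain
$$\reg X\leq r+\lambda(Y),\qquad\lambda(X)\leq(r+\lambda(Y))\lambda(Y).$$
Hence $2\mu(X)\leq(2\mu(Y))^2$, which completes the induction.
\end{proof}

\section{Equations of Ruled Surfaces}

In this section we join a line to a curve in $\nP^e$ by a
correspondence in which $j$ points of the curve are attached to each
point of the line. We arrange that these $j$ points always lie on
exactly one hypersurface of degree $t$. The equation of this moving
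hypersurface will be the generator of large degree.

Fix integers $e\geq2$ and $t\geq2$, and put
$$j=\binom{e+t}{e}-1.$$
The forms of degree $t$ in $e+1$ variables make up a vector space of
dimension $j+1$.

\begin{lemma}\label{lem:codim} The closed set $Z\subset(\nA^{e+1})^j$
of tuples that fail to impose independent conditions on forms of degree
$t$ has codimension at least $2$.
\end{lemma}

\begin{proof} For $0\leq i\leq j-1$, let $U_i\subset(\nA^{e+1})^i$ be
the open set of tuples imposing independent conditions. For $u\in U_i$,
the forms of degree $t$ vanishing on $u$ make up a space of dimension
$j+1-i\geq2$. Let $B(u)\subset\nA^{e+1}$ be their common zero set. A
tuple $(v_1,\ldots,v_j)$ lies in $Z$ exactly when, for some $i$,
$$u=(v_1,\ldots,v_i)\in U_i\quad\mbox{and}\quad v_{i+1}\in B(u).$$
Every $B(u)$ has codimension at least $1$. It therefore suffices to
show that $B(u)$ has codimension at least $2$ for general $u$. The sets
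$B(u)$ are cones and form a closed family over $U_i$, so by
semicontinuity one such $u$ is enough.

Since $e\geq2$, there is an irreducible form $f$ of degree $t$. The
forms of degree $t$ restrict to a $j$-dimensional space of functions on
$\{f=0\}$. Hence this hypersurface contains a tuple $u\in U_i$. The
forms vanishing on $u$ include $f$ and a form not divisible by $f$, so
$B(u)$ has codimension at least $2$.
\end{proof}

Because the bad locus has codimension two, a general one-parameter
family of tuples avoids it.

\begin{proposition}\label{prop:onto} Let $C$ be a smooth irreducible
projective curve of genus $g$ with $j\geq2g+3$, and let $\sL$ be a line
bundle on $C$ of degree $a\geq j+2g-1$. There exist a morphism
$\pi:C\rightarrow\nP^1$ of degree $j$ and a subspace $V_2\subset
H^0(\sL)$ of dimension $e+1$ such that the natural map
\begin{equation}\label{eq:onto}
\Sym^tV_2\otimes\sO_{\nP^1}\longrightarrow\pi_*\sL^{t}
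\end{equation}
is surjective.
\end{proposition}

\begin{proof} Take a line bundle $\sM$ of degree $j$. As $j\geq2g+3$,
every effective divisor of degree at most $4$ imposes independent
conditions on $|\sM|$. Consequently the general member of $|\sM|$ is
reduced, and the members containing a divisor of the form $3p$ or
$2p+2q$ form a set of codimension at least $2$. A general pencil in
$|\sM|$ thus defines a morphism $\pi$ of degree $j$ with only finitely
many nonreduced fibers, each consisting of one double point and $j-2$
simple points.

Let $W=H^0(\sL)^{e+1}$. Call $\psi=(\psi_0,\ldots,\psi_e)\in W$ {\em
bad} for a fiber $D$ of $\pi$ if the monomials of degree $t$ in the
$\psi_i$ do not span $H^0(\sL^t|_D)$. Since $\deg\sL(-D)\geq2g-1$, the
restriction map $W\rightarrow H^0(\sL|_D)^{e+1}$ is surjective.

If $D$ is reduced, Lemma \ref{lem:codim} shows that the bad $\psi$ have
codimension at least $2$ in $W$. If $D$ is not reduced, they form a
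proper closed subset. Indeed, a tangent vector in $\nP^e$ imposes two
conditions on forms of degree $t$, and we may add $j-2$ points one at a
time, each imposing a new condition. This embeds $D$ in $\nP^e$ and,
after trivializing $\sL|_D$, yields a $\psi$ that is not bad for $D$.

It follows that the bad pairs $(\psi,D)$ form a closed subset of
$W\times\nP^1$ of dimension less than $\dim W$. A general $\psi$ is
therefore bad for no fiber. Its components are linearly independent
because $h^0(\sL)\geq j>e$, and we let $V_2$ be their span. The fiber of
$\pi_*\sL^t$ at $\p i(D)$ is $H^0(\sL^t|_D)$, so (\ref{eq:onto}) is
surjective.
\end{proof}

\begin{theorem}\label{thm:surface} Let $C$ be a smooth irreducible
projective curve of genus $g$. Let $e,t\geq2$, and assume that
$j=\binom{e+t}{e}-1\geq2g+3$ and $a\geq j+2g-1$. Then there is a
two-dimensional scroll $X\subset\nP^{e+2}$ over $C$, of degree $a+j$,
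whose ideal has a minimal generator of degree
$$t(a+1)+1-g-j.$$
\end{theorem}

\begin{proof} Choose $\sL$ of degree $a$, and take $\pi$ and
$V_2=\langle\psi_0,\ldots,\psi_e\rangle$ from Proposition
\ref{prop:onto}. Put
$$E_1=\pi^*\sO_{\nP^1}(1),\qquad V_1=H^0(\sO_{\nP^1}(1)),\qquad E_2=\sL.$$
The surjectivity of (\ref{eq:onto}) shows that $V_2$ generates $\sL$.
At the generic point it shows that the functions $\psi_i/\psi_0$
generate $k(C)$ over $k(\nP^1)$. By Lemma \ref{lem:basic} (1), the image
$X$ of $\nP(E_1\oplus E_2)$ in $\nP(V_1\oplus V_2)=\nP^{e+2}$ is a
scroll over $C$. Its degree is $j+a$.

The bundle $\pi_*\sL^t$ has rank $j$ and Euler characteristic $ta+1-g$,
so its degree is
$$\delta=ta+1-g-j.$$
The source of (\ref{eq:onto}) is trivial of rank $j+1$. Hence the kernel
$\sK$ of this surjection is isomorphic to $\sO_{\nP^1}(-\delta)$. By the
projection formula,
$$I_{(t)}=\bigoplus_{i\geq0}\ker\big(\Sym^iV_1\otimes\Sym^tV_2\rightarrow H^0(E_1^i\otimes\sL^t)\big)=\bigoplus_{i\geq0}H^0(\nP^1,\sK(i)).$$
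This is a free $T$-module of rank one, generated by a form of bidegree
$(\delta,t)$.

If $I_{(t-1)}$ contained a nonzero element, its products with two
independent variables of $V_2$ would be $T$-linearly independent in
$I_{(t)}$. So $I_{(t-1)}=0$. By Lemma \ref{lem:basic} (2), the ideal
$I_X$ has a minimal generator of degree $\delta+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:surface}] Take $C=\nP^1$ and
$e=t=2$, so that $j=5$, and let $a=d-5$. The generator has degree
$2a-2=2d-12$.
\end{proof}

\begin{remark} For $d=12$ the surface is the closure of the set of points
$$\big(u\,\pi_0(s):u\,\pi_1(s):v\,\psi_0(s):v\,\psi_1(s):v\,\psi_2(s)\big),$$
where $\pi_0,\pi_1$ are general polynomials of degree $5$ and
$\psi_0,\psi_1,\psi_2$ are general polynomials of degree $7$. The
generator has bidegree $(10,2)$, while (\ref{eq:EG}) allows only degree
$11$. Scaling $u$ preserves the surface. So (\ref{eq:EG}) fails for
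rational varieties with a torus action of complexity one.
\end{remark}

\begin{remark} For any $C$ and any $e\geq2$, fixing an admissible $t$
and letting $a$ grow gives counterexamples to (\ref{eq:EG}). Cones over
them are scrolls of any larger dimension. For $C=\nP^1$, $e=2$ and large
$d$, the choice $t=\lfloor\sqrt{2d/3}\rfloor$, $a=d-j$ gives rational
ruled surfaces in $\nP^4$ with
$$\maxdeg X\geq\big((2/3)^{3/2}-o(1)\big)\,d^{3/2}.$$
\end{remark}

\section{Syzygies as Equations of Rational Scrolls}

We now join a moving hyperplane of $\nP^m$ to a rational curve. The
equations of the join that are linear in the coordinates of the curve
are multiples of the equation of the hyperplane. By prescribing the
values of that equation at finitely many points of the base, we can make
them encode the kernel of a given matrix. This rests on the familiar
device of multiplying polynomials by evaluation and interpolation.

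Throughout the section $T=k[z,x_1,\ldots,x_m]$ with $m\geq1$, and $V_1$
is the space of linear forms of $T$.

\begin{proposition}\label{prop:matrix} Let $L\geq2$, and let
$\ell_1,\ldots,\ell_L$ be elements of $\{x_1,\ldots,x_m\}$ among which
every $x_i$ occurs. Let $A$ and $B$ be $w\times L$ matrices over $k$,
and put
\begin{equation}\label{eq:Phi}
\Phi=zA+B\cdot\diag(\ell_1,\ldots,\ell_L):T^L\longrightarrow T^w.
\end{equation}
There is a rational scroll $X$ of dimension $m+1$ and degree less than
$5L$, defined by an ample bundle, such that $\ker\Phi$ is generated by
homogeneous vectors with entries of degree at most $\maxdeg X-2$.
\end{proposition}

\begin{proof} Let $s$ be an affine coordinate on $\nP^1$. Choose $2L$
distinct elements $p_1,\ldots,p_L,q_1,\ldots,q_L$ of $k$, and set
$$h(s)=\prod_{i=1}^L(s-p_i)(s-q_i).$$

We first construct $E_1$. Let $F_0(s)$ be the polynomial of degree less
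than $2L$, with coefficients in $V_1$, that takes the value $\ell_i$ at
$p_i$ and the value $z$ at each $q_i$. As $\alpha$ runs over the
elements of $k$ with $h(\alpha)\neq0$, the vectors
$-F_0(\alpha)/h(\alpha)$ lie in a subvariety of $V_1$ of dimension at
most one. Since $\dim V_1\geq2$, we may choose a nonzero $y\in V_1$
different from all of them. Put $F=F_0+hy$. Then
\begin{equation}\label{eq:values}
F(p_i)=\ell_i,\qquad F(q_i)=z,\qquad\deg_sF=2L,
\end{equation}
and $F(\alpha)\neq0$ for every $\alpha\in k$. Thus $F$ defines a
subbundle, and we define $E_1$ by the exact sequence
$$0\rightarrow\sO_{\nP^1}(-2L)\stackrel{F}{\longrightarrow}V_1\otimes\sO_{\nP^1}\rightarrow E_1\rightarrow0.$$
The bundle $E_1$ has rank $m$ and degree $2L$, and it is generated by
$V_1\subset H^0(E_1)$. A trivial quotient of $E_1$ would give a nonzero
functional on $V_1$ that kills every value of $F$. By (\ref{eq:values})
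these values span $V_1$. So $E_1$ is ample.

Next we construct $E_2$. Identify $H^0(\sO_{\nP^1}(3L-1))$ with the
space $W$ of polynomials in $s$ of degree at most $3L-1$. For $P\in W$,
let $\overline{P}$ be the polynomial of degree less than $L$ that agrees
with $P$ at $q_1,\ldots,q_L$. Define a linear map $\phi:W\rightarrow
k^w$ by
$$\phi(P)=A\begin{pmatrix}\overline{P}(p_1)\\ \vdots\\ \overline{P}(p_L)\end{pmatrix}+B\begin{pmatrix}P(p_1)\\ \vdots\\ P(p_L)\end{pmatrix}.$$
Let $V_2=\ker\phi$, and let $E_2\subset\sO_{\nP^1}(3L-1)$ be the
subsheaf that $V_2$ generates. Since $2L+1\leq3L-1$, both $h$ and $sh$
belong to $V_2$. Hence $E_2$ is a line bundle with $1\leq\deg
E_2\leq3L-1$.

Let $X$ be the image of $\nP(E_1\oplus E_2)$ in $\nP(V_1\oplus V_2)$.
The function $s=sh/h$ is a quotient of two elements of $V_2$. By Lemma
\ref{lem:basic} (1), $X$ is a scroll. It has dimension $m+1$ and degree
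at most $5L-1$, and $E_1\oplus E_2$ is ample.

It remains to compute $I_{(0)}$ and $I_{(1)}$. The algebra of sections
of $\Sym E_1$ over the affine line is $T[s]/(F)$, and there $E_2$ is a
subsheaf of the structure sheaf. A section of a vector bundle on $\nP^1$
is zero if it is zero on the affine line. Therefore an element of $T$,
or of $T\otimes V_2\subset T[s]$, lies in $I_X$ if and only if it is
divisible by $F$ in $T[s]$. Comparing degrees in $s$, we find that
$I_{(0)}=0$ and
$$I_{(1)}=\{FG\ :\ G\in T[s],\ \deg_sG<L,\ \phi(FG)=0\},$$
where $\phi$ and the operation $P\mapsto\overline{P}$ are extended
$T$-linearly.

The polynomials $G\in T[s]$ of degree less than $L$ are identified with
the vectors $u\in T^L$ by $u_i=G(p_i)$. By (\ref{eq:values}), the
polynomials $FG$ and $zG$ agree at every $q_i$, so $\overline{FG}=zG$.
Also $(FG)(p_i)=\ell_iu_i$. Consequently
$$\phi(FG)=zAu+B\cdot\diag(\ell_1,\ldots,\ell_L)u=\Phi u.$$
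Thus $u\mapsto FG$ is an isomorphism of $T$-modules
$\ker\Phi\rightarrow I_{(1)}$. It takes a vector with entries of degree
$\delta$ to a form of bidegree $(\delta+1,1)$. Since $I_{(0)}=0$, Lemma
\ref{lem:basic} (2) shows that it takes minimal generators of $\ker\Phi$
to minimal generators of $I_X$.
\end{proof}

Every syzygy problem can be brought to the form (\ref{eq:Phi}) by the
standard method of introducing an unknown for each partial product.

\begin{lemma}\label{lem:linear} Let $f_1,\ldots,f_p\in
k[x_1,\ldots,x_m]$ be a list of size $L$ in which every variable occurs.
There is a matrix $\Phi$ with $L$ columns, as in Proposition
\ref{prop:matrix}, with the following property. If $\ker\Phi$ is
generated by homogeneous vectors with entries of degree at most
$\delta$, then the syzygies of $f_1,\ldots,f_p$ are generated in degree
$\delta$.
\end{lemma}

\begin{proof} We regard terms of different members of the list as
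distinct. Write each term as
$$\tau=c_\tau\,x_{\tau,1}\cdots x_{\tau,\deg\tau},$$
where $c_\tau\in k$ and the $x_{\tau,r}$ are variables. Introduce
unknowns $u_{\tau,r}$ for $0\leq r\leq\deg\tau$. There are $L$ of them,
and $L\geq2$ because some variable occurs. Let $\Phi$ be the matrix of
the linear system
$$\left\{\begin{array}{ll}
z\,u_{\tau,0}-z\,u_{\tau',0}=0&\mbox{for terms $\tau,\tau'$ of the same $f_i$},\\[2pt]
z\,u_{\tau,r}-x_{\tau,r}\,u_{\tau,r-1}=0&\mbox{for all $\tau$ and }1\leq r\leq\deg\tau,\\[2pt]
\sum_\tau c_\tau\,z\,u_{\tau,\deg\tau}=0.&
\end{array}\right.$$
For $r<\deg\tau$, the only variables in the column of $u_{\tau,r}$ are
$z$ and $x_{\tau,r+1}$, and we take the latter as the corresponding
$\ell$. In the remaining columns only $z$ appears; there we take
$\ell=x_1$ and a zero column of $B$. So $\Phi$ has the form
(\ref{eq:Phi}), and every $x_i$ occurs among the $\ell$'s.

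Set $z=1$. A solution in $k[x_1,\ldots,x_m]^L$ is then determined by the
polynomials $g_i=u_{\tau,0}$, where $\tau$ is any term of $f_i$. The
only condition on them is the last equation, which reads $\sum
g_if_i=0$. Hence the module of solutions is isomorphic to the syzygy
module, by a projection onto some of the coordinates.

Homogenizing all entries of a solution to a common degree produces an
element of $\ker\Phi$. So generators of $\ker\Phi$ specialize at $z=1$
to generators of the module of solutions. Neither specialization nor
projection raises degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:encode}] Apply Proposition
\ref{prop:matrix} to the matrix of Lemma \ref{lem:linear}. The last
assertion holds because the bundle defining $X$ is ample.
\end{proof}

As input we use the ideals of Mayr and Meyer \cite{MM}. Bayer and
Stillman \cite{BS} showed that they lead to minimal syzygies of doubly
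exponential degree; see also \cite[Section 3]{BM}. The following form of
their result, with one unspecified constant, is all that we need.

\begin{MMex}[\cite{MM}, \cite{BS}] There is an integer $\gamma\geq1$
with the following property. For all integers $r\geq1$ and $b\geq2$,
there are at most $\gamma r$ polynomials over $k$, in at most $\gamma r$
variables, each with at most two terms and of degree at most $\gamma b$,
whose syzygies are not generated in degree $b^{2^r}$.
\end{MMex}

\begin{proof}[Proof of Theorem \ref{intro:main}] A cone has the same
graded Betti numbers, and hence the same regularity, as its base. So
Lemma \ref{lem:cone} and Proposition \ref{prop:upper} give
$\rho(n,d)\leq d^{2^{\nu+1}}$.

For the lower bound, put $\kappa=20\gamma^2$. The Mayr-Meyer list with
parameters $r$ and $b$ has size at most
$$2\gamma r(\gamma b+1)\leq4\gamma^2rb.$$
Variables that do not occur in it may be discarded without affecting the
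degree in which its syzygies are generated. Theorem \ref{intro:encode}
then provides a finite birational projection $X$ of a smooth rational
normal scroll with
\begin{equation}\label{eq:X}
\dim X\leq\kappa r,\qquad\deg X\leq\kappa rb,\qquad\maxdeg X>b^{2^r}.
\end{equation}

Assume that $\nu=\min\{n,d\}\geq2\kappa$, and choose
$$r=\Big\lfloor\frac{\nu}{2\kappa}\Big\rfloor\geq1,\qquad b=\Big\lfloor\frac{d}{\kappa r}\Big\rfloor\geq2.$$
By (\ref{eq:X}) we have $\dim X\leq n$ and $\deg X\leq d$. On the other
hand,
$$d<\kappa r(b+1)\leq2\kappa rb\leq\nu b\leq b^{1+\log_2\nu}.$$
Therefore
$$\rho(n,d)\geq\reg X\geq\maxdeg X>b^{2^r}\geq d^{\,2^r/(1+\log_2\nu)}.$$
With $c=1/(4\kappa)$, the last exponent is at least $2^{c\nu}$ as soon
as $\nu$ exceeds a constant $\nu_0$ that depends only on $\kappa$. This
is the lower bound.

Finally, for $n\geq d$ we have $\nu=d$, and both bounds are of the form
$2^{2^{\Theta(d)}}$.
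\end{proof}

\begin{remark} The normalization of the variety $X$ in (\ref{eq:X}),
embedded by the complete linear system, has regularity $2$. The union of
any $i$ rulings of $X$ has regularity at most $i$ by \cite{DS}. The
doubly exponential growth is thus invisible both on the normalization
and on small sets of rulings.
\end{remark}

\end{document}
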